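\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor={red},citecolor={blue},urlcolor={black}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle_\pi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\PX}{\mathscr P(\cX)}
\newcommand{\PXs}{\mathscr P_*(\cX)}

\begin{document}

\title[Functional inequalities in non-negative curvature: a short proof]
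{A short proof of the modified logarithmic Sobolev inequality for Markov chains with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar and Fathi showed that a finite reversible Markov chain with non-negative entropic Ricci curvature and diameter at most $D$ satisfies a modified logarithmic Sobolev inequality with constant $c/D^2$. We give a short proof, with $c=1/64$. Curvature enters only through the HWI inequality, and no gradient estimate, Poincar\'e inequality or truncation is needed. Their spectral gap bound follows by linearization. We also treat small negative curvature and give a condensed proof of their Buser inequality.
\end{abstract}

\maketitle

\section{Introduction}

On a compact manifold with non-negative Ricci curvature, the diameter controls the speed at which heat spreads. Li and Yau \cite{LY80} proved this for the spectral gap, and Wang \cite{Wan97} for the logarithmic Sobolev constant. Lott and Villani \cite{LV09} and Sturm \cite{St06} later gave a meaning to Ricci bounds on geodesic spaces, through convexity of the entropy along optimal transport.

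For finite Markov chains, Maas \cite{Ma11} and Mielke \cite{Mie13} found a transport distance $\cW$ for which the chain is the gradient flow of the entropy. Convexity along its geodesics defines the \emph{entropic Ricci curvature} of Erbar and Maas \cite{EM12}. Erbar and Fathi \cite{EF18} then established the discrete counterparts of the diameter estimates above. The purpose of this note is to prove their results by a much shorter route.

Let $Q$ be the rates of an irreducible Markov chain on a finite set $\cX$, reversible for a probability measure $\pi$. We write $P_t=e^{tL}$ for its semigroup, $\cH$ for the entropy and $\cI$ for the entropy production. Diameters refer to the distance $d_\cW(x,y)=\cW(\delta_x,\delta_y)$. Definitions are collected in Section \ref{sec:prelim}. The main result is \cite[Thm.~1.3]{EF18}, with an explicit constant.

\begin{theorem}\label{thm:mlsi}
Suppose that $\Ric(\cX,Q,\pi)\geq0$ and that $(\cX,d_\cW)$ has diameter at most $D$. Then every positive probability density $\rho$ satisfies
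\[
\cH(\rho)\leq 32D^2\,\cI(\rho)\;.
\]
That is, the modified logarithmic Sobolev inequality holds with constant $1/(64D^2)$.
\end{theorem}

The proof in \cite{EF18} first derives a gradient estimate and a reverse Poincar\'e inequality, and from them a spectral gap. It then obtains a defective entropy inequality, and removes the defect using the gap and a truncation in the style of Barthe and Kolesnikov \cite{BK08}. We use none of these steps. Instead we show that, for $T=16D^2$,
\begin{equation}\label{eq:plan}
\tfrac12\cH(\rho)\;\leq\;\cH(\rho)-\cH(P_T\rho)\;\leq\;T\,\cI(\rho)\;.
\end{equation}
The upper bound is the HWI inequality between $\rho$ and $P_T\rho$. For the lower bound, the HWI inequality with endpoint $\one$ shows that every density has entropy at most $1/8$ at time $T/2$. This forces the heat kernel at time $T$ to be at least $1/2$, and such a kernel halves the entropy.

The closest earlier work is that of Brannan, Gao and Junge \cite{BGJ22}, where the scheme \eqref{eq:plan} appears. They combine monotonicity of $\cI$ along the semigroup with a two-sided bound $|p_T-1|\leq1/2$ on the heat kernel, which is their hypothesis; see also \cite{GJLL}. The observation made here is that the lower bound on $p_T$ suffices, and that it follows at once from curvature and diameter. The individual tools are known. Passing from total variation to a pointwise lower bound by doubling the time goes back to Aldous and Diaconis \cite{AD87}. Entropy contraction under such a Doeblin bound is classical, see \cite{DLM03} for more general results. An entropy bound of order $D^2/t$ is already used in \cite[Sec.~6.2]{EF18}, to estimate mixing times.

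The spectral gap estimate \cite[Thm.~1.2]{EF18} now comes as a consequence.

\begin{theorem}\label{thm:gap}
Under the assumptions of Theorem \ref{thm:mlsi}, the spectral gap of $L$ satisfies $\lambda_1\geq1/(64D^2)$.
\end{theorem}

We have not optimized constants, and \cite[Prop.~5.9]{EF18} gives a better one for the gap. Both theorems extend to a curvature bound $-\kappa$ with $\kappa D^2<1$, see Theorem \ref{thm:negative}. We do not address the variants in \cite{EF18} that replace the diameter by a square-exponential moment.

The remaining main result of \cite{EF18}, their Theorem 1.1, concerns the Cheeger constant
\[
h=\min_{\emptyset\neq A\subsetneq\cX}\frac{\pi^+(\partial A)}{\pi(A)(1-\pi(A))}\;,\qquad
\pi^+(\partial A)=\sum_{x\in A,\,y\notin A}Q(x,y)\pi(x)\;.
\]
Let $Q_*$ denote the smallest positive rate.

\begin{theorem}\label{thm:buser}
If $\Ric(\cX,Q,\pi)\geq-\kappa$ with $\kappa\geq0$, then
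\[
h\geq\frac13\,\lambda_1\sqrt{\frac{Q_*}{\max(\lambda_1,\kappa)}}\;.
\]
In particular, $h\geq\frac13\sqrt{Q_*\lambda_1}$ in non-negative curvature.
\end{theorem}

With Theorem \ref{thm:gap}, this gives $h\geq\sqrt{Q_*}/(24D)$ when $\kappa=0$. Theorem \ref{thm:buser} is a discrete form of Buser's inequality \cite{Bus82}, and its proof is independent of the other two. Like \cite{EF18,KKRT16}, we follow the semigroup method of Ledoux \cite{Led94}. Here we only shorten the argument: one monotone quantity of Bernstein type replaces two semigroup interpolations, and no $L^1$ estimate is needed.

\subsection*{Outline}
Section \ref{sec:prelim} fixes notation and recalls the HWI inequality, with its proof. Section \ref{sec:entropy} contains the two lemmas behind \eqref{eq:plan}. Theorems \ref{thm:mlsi} and \ref{thm:gap} are deduced in Section \ref{sec:mlsi}, and Theorem \ref{thm:buser} is proved in Section \ref{sec:buser}.

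\section{Entropic Ricci curvature and the HWI inequality}\label{sec:prelim}

\subsection{Notation}
The set $\cX$ has at least two points. The rates $Q(x,y)\geq0$ vanish on the diagonal and satisfy $Q(x,y)\pi(x)=Q(y,x)\pi(y)$. With $\nabla f(x,y)=f(y)-f(x)$ and $\ip{f,g}=\pi[fg]=\sum_xf(x)g(x)\pi(x)$, the generator and the Dirichlet form are
\[
Lf(x)=\sum_y\nabla f(x,y)Q(x,y)\;,\qquad
\cE(f,g)=-\ip{f,Lg}=\frac12\sum_{x,y}\nabla f(x,y)\nabla g(x,y)Q(x,y)\pi(x)\;.
\]
The spectral gap $\lambda_1$ is the minimum of $\cE(f,f)/\pi[f^2]$ over $f\neq0$ with $\pi[f]=0$.

Let $\PX$ be the set of probability densities with respect to $\pi$, and $\PXs$ the subset of positive ones. The density of $\pi$ is $\one$, and that of the Dirac mass at $x$ is $\delta_x=\one_{\{x\}}/\pi(x)$. The heat kernel $p_t(x,y)=P_t\delta_x(y)$ is symmetric by reversibility, and
\[
P_tf(x)=\sum_yp_t(x,y)f(y)\pi(y)\;,\qquad p_{2t}(x,y)=\ip{P_t\delta_x,P_t\delta_y}\;.
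\]

We set $\cH(\rho)=\pi[\rho\log\rho]$ on $\PX$ and $\cI(\rho)=\cE(\rho,\log\rho)$ on $\PXs$, so that $\frac{\mathrm d}{\mathrm dt}\cH(P_t\rho)=-\cI(P_t\rho)\leq0$. The modified logarithmic Sobolev inequality MLSI$(\lambda)$ is the statement that $2\lambda\cH\leq\cI$ on $\PXs$. We shall use Pinsker's inequality in the form
\begin{equation}\label{eq:pinsker}
\pi\big[(1-\rho)_+\big]=\tfrac12\pi\big[|\rho-1|\big]\leq\sqrt{\cH(\rho)/2}\;,\qquad\rho\in\PX\;.
\end{equation}

\subsection{Transport distance and curvature}
Let $\theta(a,b)=\int_0^1a^{1-p}b^p\dd p$ be the logarithmic mean, which lies between $\min(a,b)$ and $(a+b)/2$. Put $\hat\rho(x,y)=\theta(\rho(x),\rho(y))$ and
\[
\cA(\rho,\psi)=\frac12\sum_{x,y}\nabla\psi(x,y)^2\hat\rho(x,y)Q(x,y)\pi(x)\;.
\]
Then $\cW(\rho_0,\rho_1)^2$ is the infimum of $\int_0^1\cA(\rho_s,\psi_s)\dd s$ over smooth curves in $\PX$ from $\rho_0$ to $\rho_1$ and measurable $\psi_s$ such that $\dot\rho_s(x)+\sum_y\nabla\psi_s(x,y)\hat\rho_s(x,y)Q(x,y)=0$.

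We need three basic properties of $\cW$, none of which involves curvature. They are stated in \cite{EM12} for normalized rates, and the general case follows by rescaling time.
\begin{itemize}
\item[(W1)] $\cW$ is a geodesic distance on $\PX$ inducing the Euclidean topology. On $\PXs$ it is the distance of a Riemannian metric \cite[Thms.~2.4 and 3.2]{EM12}.
\item[(W2)] For this metric, $t\mapsto P_t\rho$ is the gradient flow of $\cH$. The norm of the gradient at $\rho$, and hence the speed of the flow there, is $\cA(\rho,\log\rho)^{1/2}=\cI(\rho)^{1/2}$ \cite[Thm.~2.4]{EM12}.
\item[(W3)] $\cW^2$ is jointly convex under linear interpolation of densities \cite[Prop.~2.11]{EM12}.
\end{itemize}
If $d_\cW\leq D$, then writing $\rho$ and $\one$ as mixtures of Dirac masses in (W3) gives
\begin{equation}\label{eq:diam}
\cW(\rho,\one)^2\leq\sum_{x,y}\rho(x)\pi(x)\pi(y)\,d_\cW(x,y)^2\leq D^2\;,\qquad\rho\in\PX\;.
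\end{equation}

\begin{definition}[\cite{EM12}]
The bound $\Ric(\cX,Q,\pi)\geq-\kappa$ means that, along every constant speed $\cW$-geodesic $(\rho_s)_{s\in[0,1]}$,
\[
\cH(\rho_s)\leq(1-s)\cH(\rho_0)+s\cH(\rho_1)+\frac\kappa2s(1-s)\cW(\rho_0,\rho_1)^2\;.
\]
\end{definition}

\subsection{The HWI inequality}
The next inequality is due to Otto and Villani \cite{OV00}, and to Erbar and Maas \cite{EM12} in the discrete setting. It says that a convex function lies above its tangent.

\begin{lemma}
If $\Ric(\cX,Q,\pi)\geq-\kappa$ with $\kappa\geq0$, then for $\rho\in\PXs$ and $\sigma\in\PX$,
\begin{equation}\label{eq:hwi}
\cH(\rho)-\cH(\sigma)\leq\cW(\rho,\sigma)\sqrt{\cI(\rho)}+\frac\kappa2\cW(\rho,\sigma)^2\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\cW(\rho,\sigma)$ and let $(\rho_s)$ be a constant speed geodesic from $\rho$ to $\sigma$. By the definition,
\[
\cH(\rho)-\cH(\sigma)\leq\frac{\cH(\rho)-\cH(\rho_s)}s+\frac\kappa2w^2\;.
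\]
The entropy is smooth near $\rho$ and $\cW(\rho,\rho_s)=sw$. Hence (W1) and (W2) give $\cH(\rho)-\cH(\rho_s)\leq sw\sqrt{\cI(\rho)}+o(s)$. Let $s\to0$.
\end{proof}

\subsection{The Hessian of the entropy}
This subsection is not used for Theorems \ref{thm:mlsi} and \ref{thm:gap}. By \cite[Sec.~4]{EM12}, the Hessian of $\cH$ at $\rho\in\PXs$ in the direction $\nabla\psi$ is
\begin{equation}\label{eq:B}
\cB(\rho,\psi)=\frac12\,\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\cA(\rho+sL\rho,\psi-sL\psi)\;.
\end{equation}
Moreover, by \cite[Thm.~4.5]{EM12}, the bound $\Ric(\cX,Q,\pi)\geq-\kappa$ is equivalent to
\begin{equation}\label{eq:bochner}
\cB(\rho,\psi)\geq-\kappa\cA(\rho,\psi)\qquad\text{for all }\rho\in\PXs,\ \psi\in\R^\cX\;.
\end{equation}

\section{Entropy estimates}\label{sec:entropy}

We first apply the HWI inequality along the semigroup, with two choices of endpoint.

\begin{lemma}\label{lem:flow}
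Under the assumptions of Theorem \ref{thm:mlsi}, for every $t>0$,
\begin{align}
\cH(P_t\rho)&\leq D^2/t&&\text{for all }\rho\in\PX\;,\label{eq:small}\\
\cH(\rho)-\cH(P_t\rho)&\leq t\,\cI(\rho)&&\text{for all }\rho\in\PXs\;.\label{eq:drop}
\end{align}
\end{lemma}

\begin{proof}
By continuity we may take $\rho\in\PXs$ in both cases. Put $g(s)=\cH(P_s\rho)$, so that $g'(s)=-\cI(P_s\rho)$.

Applying \eqref{eq:hwi} to the pair $(P_s\rho,\one)$ and using \eqref{eq:diam}, we get $g\leq D\sqrt{-g'}$. If $g(t)>0$, then $g>0$ on $[0,t]$, and there $(1/g)'=-g'/g^2\geq D^{-2}$. Thus $1/g(t)\geq t/D^2$, which is \eqref{eq:small}.

Next let $\Delta=g(0)-g(t)=\int_0^t\cI(P_s\rho)\dd s$. By (W2) and the Cauchy--Schwarz inequality,
\[
\cW(\rho,P_t\rho)\leq\int_0^t\sqrt{\cI(P_s\rho)}\dd s\leq\sqrt{t\Delta}\;.
\]
So \eqref{eq:hwi} for the pair $(\rho,P_t\rho)$ gives $\Delta\leq\sqrt{t\Delta\,\cI(\rho)}$, which is \eqref{eq:drop}.
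\end{proof}

The second lemma turns a uniform bound on the entropy into a contraction. It holds for every reversible chain.

\begin{lemma}\label{lem:contract}
Let $t>0$ and $0<\eta<1$. If $\cH(P_t\delta_x)\leq\eta^2/2$ for all $x\in\cX$, then
\[
\cH(P_{2t}\rho)\leq\eta\,\cH(\rho)\qquad\text{for all }\rho\in\PX\;.
\]
\end{lemma}

\begin{proof}
For $a,b\geq0$ we have $ab\geq\min(a,1)\min(b,1)\geq1-(1-a)_+-(1-b)_+$. Together with \eqref{eq:pinsker}, this gives
\[
p_{2t}(x,y)=\ip{P_t\delta_x,P_t\delta_y}\geq1-\pi\big[(1-P_t\delta_x)_+\big]-\pi\big[(1-P_t\delta_y)_+\big]\geq1-\eta\;.
\]
We can therefore write $p_{2t}=(1-\eta)+\eta k$, where $k\geq0$ is symmetric and $\sum_yk(x,y)\pi(y)=1$. The Markov operator $Kf(x)=\sum_yk(x,y)f(y)\pi(y)$ preserves $\pi$, so $\cH(K\rho)\leq\cH(\rho)$ by Jensen's inequality. Since $P_{2t}\rho=(1-\eta)\one+\eta K\rho$ and $r\mapsto r\log r$ is convex,
\[
\cH(P_{2t}\rho)\leq(1-\eta)\cH(\one)+\eta\,\cH(K\rho)\leq\eta\,\cH(\rho)\;.\qedhere
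\]
\end{proof}

\section{Modified logarithmic Sobolev and Poincar\'e inequalities}\label{sec:mlsi}

\subsection{Non-negative curvature}

\begin{proof}[Proof of Theorem \ref{thm:mlsi}]
Take $t=8D^2$. By \eqref{eq:small} we have $\cH(P_t\delta_x)\leq1/8$ for all $x$, so Lemma \ref{lem:contract} applies with $\eta=1/2$. Combining it with \eqref{eq:drop} at time $2t$, we obtain
\[
\tfrac12\cH(\rho)\leq\cH(\rho)-\cH(P_{2t}\rho)\leq16D^2\,\cI(\rho)\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $\pi[f]=0$, then as $\eps\to0$,
\[
\cH(\one+\eps f)=\tfrac12\eps^2\pi[f^2]+O(\eps^3)\;,\qquad\cI(\one+\eps f)=\eps^2\cE(f,f)+O(\eps^3)\;.
\]
Hence MLSI$(\lambda)$ implies $\lambda_1\geq\lambda$, and Theorem \ref{thm:mlsi} gives the claim.
\end{proof}

\subsection{Negative curvature}
The same argument allows some negative curvature. The next statement covers \cite[Thm.~5.7 and Rem.~6.4]{EF18}. The explicit condition in that theorem forces $\kappa D^2<1/6$.

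\begin{theorem}\label{thm:negative}
Suppose that $\Ric(\cX,Q,\pi)\geq-\kappa$ with $\kappa\geq0$, that $(\cX,d_\cW)$ has diameter at most $D$, and that $a:=\kappa D^2<1$. Then MLSI$(\lambda)$ holds, and $\lambda_1\geq\lambda$, with
\[
\lambda=\frac{(1-a)^2}{64D^2}\exp\Big(-\frac{16a}{1-a}\Big)\;.
\]
\end{theorem}

\begin{proof}
Let $\rho\in\PXs$. By \eqref{eq:hwi} and \eqref{eq:diam}, the non-increasing function $g(s)=\cH(P_s\rho)-a/2$ satisfies $g\leq D\sqrt{-g'}$. As in Lemma \ref{lem:flow}, it follows that $\cH(P_t\rho)\leq a/2+D^2/t$, and this extends to $\PX$ by continuity. For $t=4D^2/(1-a)$, Lemma \ref{lem:contract} thus applies with $\eta^2=(1+a)/2$. Note that $1-\eta\geq(1-\eta^2)/2=(1-a)/4$.

In place of \eqref{eq:drop} we use the Bakry--\'Emery computation \cite{BE85}. Since $\cI$ is the squared norm of the gradient of $\cH$, differentiating along the gradient flow and using \eqref{eq:bochner} gives
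\[
\frac{\mathrm d}{\mathrm ds}\cI(P_s\rho)=-2\cB(P_s\rho,\log P_s\rho)\leq2\kappa\,\cI(P_s\rho)\;.
\]
Therefore
\[
\frac{1-a}4\,\cH(\rho)\leq\cH(\rho)-\cH(P_{2t}\rho)=\int_0^{2t}\cI(P_s\rho)\dd s\leq2t\,e^{4\kappa t}\,\cI(\rho)\;,
\]
which is MLSI$(\lambda)$. The bound on $\lambda_1$ follows by linearization as before.
\end{proof}

\section{Buser inequality}\label{sec:buser}

We need one gradient bound. Up to the constant, it is the consequence of the reverse Poincar\'e inequality used in \cite{EF18}. We prove it directly.

\begin{lemma}\label{lem:edge}
Suppose that $\Ric(\cX,Q,\pi)\geq-\kappa$ with $\kappa\geq0$. Let $|\psi|\leq1/2$, and let $t>0$ satisfy $\kappa t\leq1$. Then, whenever $Q(x,y)>0$,
\[
\nabla P_t\psi(x,y)^2\leq\frac3{4Q_*t}\;.
\]
\end{lemma}

\begin{proof}
Fix $\rho\in\PXs$. For $s\in[0,t]$ put $u=P_s\psi$, $\sigma=P_{t-s}\rho$ and
\[
\Phi(s)=\ip{u^2,\sigma}+\frac{2s}3\cA(\sigma,u)\;.
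\]
By reversibility and the bound $\theta(a,b)\leq(a+b)/2$,
\[
\frac{\mathrm d}{\mathrm ds}\ip{u^2,\sigma}=\ip{2uLu-L(u^2),\sigma}
=-\sum_{x,y}\nabla u(x,y)^2\,\frac{\sigma(x)+\sigma(y)}2\,Q(x,y)\pi(x)\leq-2\cA(\sigma,u)\;.
\]
By \eqref{eq:B} and \eqref{eq:bochner}, $\frac{\mathrm d}{\mathrm ds}\cA(\sigma,u)=-2\cB(\sigma,u)\leq2\kappa\cA(\sigma,u)$. Hence
\[
\Phi'(s)\leq\Big(-2+\frac23+\frac43\kappa s\Big)\cA(\sigma,u)\leq0\;,
\]
and so $\frac{2t}3\cA(\rho,P_t\psi)\leq\Phi(t)\leq\Phi(0)\leq\frac14$. By continuity this bound also holds for $\rho=(\delta_x+\delta_y)/2$. For that density, homogeneity of $\theta$ and reversibility give
\[
\cA(\rho,P_t\psi)=\tfrac12\theta\big(Q(x,y),Q(y,x)\big)\nabla P_t\psi(x,y)^2\geq\tfrac12Q_*\nabla P_t\psi(x,y)^2\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:buser}]
Let $A\subset\cX$ and $t=1/\max(\lambda_1,\kappa)$. The spectral theorem, applied to $\one_A-\pi(A)$, and Lemma \ref{lem:edge}, applied to $\psi=\one_A-1/2$ at times $s\leq t$, give
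\begin{align*}
(1-e^{-\lambda_1t})\,\pi(A)(1-\pi(A))
&\leq\ip{\one_A,\one_A-P_t\one_A}=\int_0^t\cE(\one_A,P_s\psi)\dd s\\
&\leq\pi^+(\partial A)\int_0^t\sqrt{\frac3{4Q_*s}}\dd s=\pi^+(\partial A)\sqrt{\frac{3t}{Q_*}}\;.
\end{align*}
Since $\lambda_1t\leq1$, concavity gives $1-e^{-\lambda_1t}\geq(1-e^{-1})\lambda_1t$. We conclude that
\[
h\geq\frac{1-e^{-1}}{\sqrt3}\,\lambda_1\sqrt{Q_*t}\geq\frac13\,\lambda_1\sqrt{Q_*t}\;.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD87} D.~Aldous and P.~Diaconis, Strong uniform times and finite random walks, \emph{Adv. in Appl. Math.} 8 (1987), 69--97.

\bibitem{BE85} D.~Bakry and M.~\'Emery, Diffusions hypercontractives, in \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BK08} F.~Barthe and A.~V.~Kolesnikov, Mass transport and variants of the logarithmic Sobolev inequality, \emph{J. Geom. Anal.} 18 (2008), 921--979.

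\bibitem{BGJ22} M.~Brannan, L.~Gao and M.~Junge, Complete logarithmic Sobolev inequalities via Ricci curvature bounded below, \emph{Adv. Math.} 394 (2022); arXiv:2007.06138.

\bibitem{Bus82} P.~Buser, A note on the isoperimetric constant, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 213--230.

\bibitem{DLM03} P.~Del Moral, M.~Ledoux and L.~Miclo, On contraction properties of Markov kernels, \emph{Probab. Theory Related Fields} 126 (2003), 395--420.

\bibitem{EF18} M.~Erbar and M.~Fathi, Poincar\'e, modified logarithmic Sobolev and isoperimetric inequalities for Markov chains with non-negative Ricci curvature, \emph{J. Funct. Anal.} 274 (2018), 3056--3089. Numbering refers to arXiv:1612.00514.

\bibitem{EM12} M.~Erbar and J.~Maas, Ricci curvature of finite Markov chains via convexity of the entropy, \emph{Arch. Ration. Mech. Anal.} 206 (2012), 997--1038.

\bibitem{GJLL} L.~Gao, M.~Junge, N.~LaRacuente and H.~Li, Relative entropy decay and complete positivity mixing time, arXiv:2209.11684.

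\bibitem{KKRT16} B.~Klartag, G.~Kozma, P.~Ralli and P.~Tetali, Discrete curvature and abelian groups, \emph{Canad. J. Math.} 68 (2016), 655--674.

\bibitem{Led94} M.~Ledoux, A simple analytic proof of an inequality by P.~Buser, \emph{Proc. Amer. Math. Soc.} 121 (1994), 951--959.

\bibitem{LY80} P.~Li and S.-T.~Yau, Estimates of eigenvalues of a compact Riemannian manifold, in \emph{Geometry of the Laplace Operator}, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 205--239.

\bibitem{LV09} J.~Lott and C.~Villani, Ricci curvature for metric-measure spaces via optimal transport, \emph{Ann. of Math.} 169 (2009), 903--991.

\bibitem{Ma11} J.~Maas, Gradient flows of the entropy for finite Markov chains, \emph{J. Funct. Anal.} 261 (2011), 2250--2292.

\bibitem{Mie13} A.~Mielke, Geodesic convexity of the relative entropy in reversible Markov chains, \emph{Calc. Var. Partial Differential Equations} 48 (2013), 1--31.

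\bibitem{OV00} F.~Otto and C.~Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{St06} K.-T.~Sturm, On the geometry of metric measure spaces. I, \emph{Acta Math.} 196 (2006), 65--131.

\bibitem{Wan97} F.-Y.~Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, \emph{Probab. Theory Related Fields} 109 (1997), 417--424.

\end{thebibliography}

\end{document}
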